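# Traces of the Agler algebra on algebraic varieties and von Neumann's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a bounded analytic function on the polydisk $\mathbb D^n$ agrees, on any algebraic curve, with a function in the Agler algebra. The bound depends only on $n$ and the degree of the curve, and no smoothness or transversality is assumed. Consequently, commuting contractions any two of which satisfy a polynomial relation obey the matrix von Neumann inequality up to a constant. They are therefore jointly similar to a tuple with a unitary dilation. Dimension one is the exact limit: both conclusions fail on the smooth surface $z_3=1-(z_1-z_2)^2$.

## 1. Introduction

### 1.1. The statement of main results

For a matrix-valued analytic function $f$ on $\mathbb D^n$, put
$$\|f\|_{\mathcal{SA}}=\sup\|f(T_1,\dots,T_n)\|,$$
where $T$ runs over commuting tuples of strict Hilbert space contractions. The scalar functions of finite norm form the Agler algebra $\mathcal{SA}(\mathbb D^n)$.

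Dritschel, Estévez and Yakubovich [9] proved that bounded analytic functions on certain curves in $\mathbb D^n$ extend to $\mathcal{SA}(\mathbb D^n)$. Their curves satisfy regularity and separation conditions at the boundary. They noted that this conclusion is stronger than extension to $H^\infty(\mathbb D^n)$ if the two algebras differ, which was then unknown. A recent preprint [18] announces that von Neumann's inequality fails with every constant for three contractions, so that they do differ.

This raises the question of the varieties on which the two algebras have the same traces. We show that they do on every algebraic curve, and that the corresponding assertion is false in every higher dimension.

**Theorem 1.1.** *For all $n$ and $D$ there is a constant $C=C(n,D)$ with the following property. Let $V\subset\mathbb C^n$ be an algebraic set of dimension at most one and degree at most $D$. For every bounded matrix-valued analytic function $f$ on $\mathbb D^n$ there is $F$ such that*
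$$F=f\ \text{ on }V\cap\mathbb D^n,\qquad \|F\|_{\mathcal{SA}}\le C\|f\|_\infty .$$
*If $f$ is continuous on $\overline{\mathbb D}^n$, then $F$ can be taken to be a limit of polynomials in the Agler norm.*

The curve may be reducible, singular on the boundary, or tangent to the faces of the polydisk. The constant does not depend on the size of the matrices.

In the notation of [9], the theorem gives $\Phi^*\mathcal{SA}(\mathbb D^n)=\Phi^*H^\infty(\mathbb D^n)$ for every rational map $\Phi$ of a plane domain into $\mathbb D^n$. Here $\Phi^*f=f\circ\Phi$.

**Theorem 1.2.** *Let $T_1,\dots,T_n$ be commuting contractions. Suppose that for all $j<k$ there is a nonzero polynomial $P_{jk}$ of degree at most $D$ with $P_{jk}(T_j,T_k)=0$. Then*
$$\|f(T_1,\dots,T_n)\|\le C(n,D)\sup_{\mathbb D^n}\|f\|$$
*for all matrix polynomials $f$. Moreover, there is an invertible operator $X$ with $\|X\|\|X^{-1}\|\le C(n,D)$ such that the operators $XT_jX^{-1}$ dilate to commuting unitaries.*

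Relations of this kind exist exactly when the algebra $\mathbb C[T_1,\dots,T_n]$ has Krull dimension at most one. Andô's theorem might suggest that dimension two is also allowed. It is not.

**Theorem 1.3.** *Let $W=\{z\in\mathbb C^3:z_3=1-(z_1-z_2)^2\}$. For every $C$ there are commuting strictly contractive matrices with $T_3=I-(T_1-T_2)^2$ and a scalar polynomial $f$ such that $\|f(T)\|>C\sup_{\mathbb D^3}|f|$. Some function in the tridisk algebra agrees on $W\cap\mathbb D^3$ with no function in $\mathcal{SA}(\mathbb D^3)$.*

The varieties $W\times\mathbb C^{d-2}$ give examples in each dimension $d\ge2$.

We record two consequences of the positive results. The first solves the Pick problem on an algebraic curve up to a factor independent of the number of nodes.

**Corollary 1.4.** *Let $V$ be as in Theorem 1.1, let $E\subset V\cap\mathbb D^n$, and let $f:E\to\mathbb C$. Let $M(f)$ be the infimum of those $M>0$ for which there are positive semidefinite kernels $\Gamma_j$ on $E$ with*
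$$M^2-f(z)\overline{f(w)}=\sum_{j=1}^n(1-z_j\overline{w_j})\Gamma_j(z,w).$$
*Then $f$ extends to $H^\infty(\mathbb D^n)$ if and only if $M(f)<\infty$. The least norm of an extension lies between $M(f)/C(n,D)$ and $M(f)$.*

**Corollary 1.5.** *Let $T_1,\dots,T_n$ be commuting contractions such that $T_j^k\to0$ strongly and $\operatorname{rank}(I-T_j^*T_j)\le r$ for each $j$. Then the conclusions of Theorem 1.2 hold with the constant $C(n,2r)$.*

The main tool is a version of Theorem 1.1 that allows multiplicities. Given a system $P=(P_{jk})_{j<k}$, let $\mathcal J(P)$ be the closed ideal of $\mathcal O(\mathbb D^n)$ generated by the polynomials $P_{jk}(z_j,z_k)$. For matrix functions, membership is meant entrywise.

**Theorem 1.6.** *Suppose that all the $P_{jk}$ are nonzero and have degree at most $D$ in each variable. For every bounded matrix-valued analytic $f$ there is $F$ with $F-f\in\mathcal J(P)$ and $\|F\|_{\mathcal{SA}}\le C(n,D)\|f\|_\infty$.*

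The proof uses compactness and gives no explicit value of $C(n,D)$. Some dependence on $D$ is unavoidable (Remark 6.2).

### 1.2. A brief review of previous results on extension and von Neumann's inequality

The Agler and supremum norms coincide for $n\le2$ by Andô's theorem [3]. They differ for $n\ge3$ by Varopoulos [17]. Since there are counterexamples among finite matrices, the constant and the similarity in Theorem 1.2 cannot be omitted.

Daher, adapting work of Bourgain, obtained the factor $(\log(N+1))^n$ for $N\times N$ matrices; see [16, Corollary 4.21]. Hartz [11] obtained logarithmic bounds in the degree of $f$, and a uniform bound for homogeneous polynomials in three variables. The constant in Theorem 1.2 depends neither on the degree of $f$ nor on the dimension of the Hilbert space.

Henkin and Polyakov [12] proved bounded extension from varieties that meet the boundary of the polydisk transversally. Knese [13] treated distinguished varieties in the bidisk. The closest predecessor of Theorem 1.1 is [9, Theorem 1.4], whose applications to $K$-spectral sets are in [10]. That theorem includes some nonalgebraic curves, which ours does not.

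For a general algebraic curve, not all of $H^\infty(V\cap\mathbb D^n)$ extends boundedly. In upper half-plane coordinates, for instance, no bounded analytic function equals $0$ on the line $z_2=z_1$ and $1$ on the line $z_2=z_1+1$. Theorem 1.1 says that the Agler algebra imposes no additional obstruction.

The relation between finite defects and algebraic curves is due to Agler and McCarthy [2] and to Das and Sarkar [7]. Dilation theorems for longer tuples, under additional positivity assumptions, are given in [4, 5]. Kosiński and McCarthy [14] recently proved the matrix von Neumann inequality with constant one on the quadric $z_1+z_2+z_3=z_1z_2+z_2z_3+z_3z_1$. Theorem 1.3 gives a quadric with the opposite behavior.

We claim no novelty for the failure of the inequality for unrestricted triples, announced in [18]. We have not been able to compare the construction there with ours, and we do not use it. The point of Theorem 1.3 is that the surface is fixed and smooth.

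Several of our tools are classical:

- factorization into a row, a diagonal and a column, as used in [11, 16];
- Vitushkin's localization operator [8];
- weighted Cauchy formulas of Berndtsson–Andersson type [6];
- Foguel–Hankel operators [11, 15].

The idea of separating boundary singularities modulo a more regular remainder comes from [9], where it builds on work of Havin, Nersessian and Ortega-Cerdà.

### 1.3. The organization of the paper

Section 2 deduces the positive results from Theorem 1.6, which is then proved by contradiction. Section 3 shows how to localize a failure of the theorem to small boxes in the distinguished boundary. Section 4 selects such a box through which as few branches of the curve as possible pass. Section 5 constructs an extension on that box, which gives the contradiction. Section 6, which is independent of Sections 2–5, proves Theorem 1.3.

## 2. The proofs of Theorems 1.1 and 1.2 (modulo Theorem 1.6)

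*Proof of Theorem 1.1.* The projection of $V$ to each coordinate plane lies in the zero set of a nonzero polynomial $P_{jk}$ of degree at most $D$. Theorem 1.6 gives the first assertion.

If $f$ is a polynomial, apply Theorem 1.6 to $f(z/r)$ and $P(z/r)$, with $r<1$ close to $1$. Then $F(rz)$ agrees with $f$ on $V\cap\mathbb D^n$ and has Agler norm at most $2C\|f\|_\infty$. It is analytic near $\overline{\mathbb D}^n$, so its Taylor series converges in the Agler norm. A general continuous $f$ is a sum of polynomials $f_i$ with $\sum\|f_i\|_\infty\le2\|f\|_\infty$, and we add the corresponding extensions. ∎

*Proof of Theorem 1.2.* For $r<1$, the tuple $rT$ is annihilated by the system $P(z/r)$, and hence by its ideal. Theorem 1.6 gives $\|f(rT)\|=\|F(rT)\|\le C\|f\|_\infty$. Let $r\to1$.

By Paulsen's theorem, a unital homomorphism of an operator algebra with completely bounded norm at most $C$ becomes completely contractive after a similarity of condition number at most $C$. By Arveson's theorem, a unital completely contractive representation of the polydisk algebra dilates to commuting unitaries. See [15] for both results. ∎

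*Proof of Corollary 1.4.* By Agler's interpolation theorem (see [1]), $M(f)$ is the least Agler norm of an extension of $f$. Apply Theorem 1.1. ∎

*Proof of Corollary 1.5.* We produce a relation between $T_1$ and $T_2$ by the method of [2, 7]. Put $D_j=(I-T_j^*T_j)^{1/2}$. Then
$$\|D_1x\|^2+\|D_2T_1x\|^2=\|D_1T_2x\|^2+\|D_2x\|^2 .$$
So some unitary $Y$ on the finite-dimensional space $\operatorname{ran}D_1\oplus\operatorname{ran}D_2$ takes $(D_1x,D_2T_1x)$ to $(D_1T_2x,D_2x)$ for all $x$. Let
$$M(z)=Y\operatorname{diag}(I,z_1I)-\operatorname{diag}(z_2I,I),\qquad P=\det M .$$
Then $\deg P\le2r$, and comparing norms shows that $M(0,2)$ is injective. Thus $P\ne0$.

For a matrix polynomial $A=\sum A_\gamma z^\gamma$, put $\Lambda(A)x=\sum A_\gamma(D_1T^\gamma x,D_2T^\gamma x)$. We have $\Lambda(M)=0$, and hence $\Lambda(AM)=0$ for all $A$. Taking $A$ to be the adjugate of $M$ gives $D_1P(T_1,T_2)=0$. Since $\sum_k\|D_1T_1^kx\|^2=\|x\|^2$, it follows that $P(T_1,T_2)=0$. The same applies to every pair, and Theorem 1.2 finishes the proof. ∎

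## 3. Some lemmas about localization

### 3.1. Reductions

We also use the Agler norm for functions whose values are operators between Hilbert spaces. It dominates the supremum norm and is submultiplicative. The norm of a direct sum is the supremum of the norms. It is not increased by locally uniform limits, or by substituting analytic self-maps in the individual variables. By Andô's dilation theorem, it equals the supremum norm for functions of at most two variables.

We prove Theorem 1.6 by induction on $n$. It is trivial for $n\le2$, so let $n\ge3$ and assume it for $n-1$. By the Cayley transform we replace $\mathbb D$ with the upper half-plane $\Pi$. After denominators are cleared, the $P_{jk}$ still have degree at most $D$ in each variable.

Write $\overline P$ for the polynomial with conjugated coefficients. Call a system *generic* if $P_{1k}$ and $\overline{P}_{1k}$ have no common factor for $k=2,\dots,n$.

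It suffices to treat generic systems. Indeed, put $P^y(z)=P(z-iy)$ for $y\in(0,\infty)^n$. If $P^y$ is not generic, then $p(z)$ is proportional to $\overline q(z+2iy)$ for irreducible factors $p,q$ of some $P_{1k}$. Fix a zero $a$ of $p$. Then $\overline q(a+2iy)=0$, which confines $y$ to a nowhere dense set. So $P^y$ is generic along a sequence $y\to0$. If $F_y$ solves the problem for $f$ and $P^y$, then
$$F_y(z+iy)-f(z+iy)\in\mathcal J(P),$$
and Montel's theorem gives a solution for $P$.

For $s\in\mathbb N$, put
$$K_s(P)=\{g+h:\ \|g\|_{\mathcal{SA}}\le s,\ h\in\mathcal J(P),\ \|h\|_\infty\le s\}.$$
If every function in the unit ball is within $1/2$ of $K_s(P)$, then iteration shows that the unit ball lies in $K_{2s}(P)$.

**Assume from now on that Theorem 1.6 fails for $n$ and $D$.** Then for each $m\in\mathbb N$ there are a generic system $P^{(m)}$ and a matrix function $f_m$ such that
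$$\|f_m\|_\infty\le1,\qquad \operatorname{dist}\big(f_m,K_m(P^{(m)})\big)\ge\tfrac12. \tag{3.1}$$

### 3.2. Heavy and light boxes

Fix a free ultrafilter $\omega$ on $\mathbb N$. The following conventions hold until the end of Section 5.

- Functions, intervals and numbers may depend on $m$ unless they are called *fixed*. We suppress $m$, and write $\mathcal J$ and $K_s$ for $\mathcal J(P^{(m)})$ and $K_s(P^{(m)})$.
- Matrix functions have the size of $f_m$.
- Limits are taken along $\omega$, and assertions are required only for a set of $m$ belonging to $\omega$. A choice among boundedly many alternatives may therefore be taken independent of $m$.
- The word "bounded", the symbol $O(\cdot)$ and the constants $C$ are uniform in $m$.

A *change of frame* is a substitution $z_j\mapsto x_j+\kappa_jz_j$ with $x_j\in\mathbb R$ and $\kappa_j>0$, which may depend on $m$. It preserves $\Pi^n$, both norms, degrees and genericity.

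A *box* is a product $S=S_1\times\dots\times S_n$ of closed real intervals, possibly unbounded. Let $\|\cdot\|_S$ be the essential supremum on $S$, analytic functions being identified with their boundary values. For $F$ bounded on $S$, define
$$\nu_S(F)=\inf_{s\text{ fixed}}\ \lim_\omega\ \inf_{g\in K_s}\|F-g\|_S .$$
This seminorm increases with $S$, is at most $\lim\|F\|_S$, and is independent of the frame.

Call $S$ *light* if $\nu_S(F)=0$ for all bounded analytic $F$ on $\Pi^n$, and *heavy* otherwise. By (3.1), $\mathbb R^n$ is heavy. The sides of a heavy box have positive length.

Call a function $g$ *tame* on $S$ if, for each fixed $\eta>0$, it is within $\eta$ on $S$ of a function of bounded Agler norm. We use the following facts repeatedly.

1. If $g$ is tame, then $\nu_S(g)=0$ and $\nu_S(gF)\le(\lim\|g\|_S)\,\nu_S(F)$.
2. Bounded analytic functions of at most two variables are tame. So are bounded equicontinuous scalar functions of some of the variables, defined on a fixed cube containing the corresponding sides of $S$. For the latter, use the Weierstrass theorem and approximate $z_j$ by $z_j/(1-i\eta z_j)$.
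3. If a bounded analytic function $F$ belongs to $\mathcal J$, or does not depend on one of the variables, then $\nu_S(F)=0$. The second case is the induction hypothesis.

**Lemma 3.1.** *Let $\mathcal F_m$ be uniformly bounded nonempty families of functions. Suppose that $\nu_S(F)=0$ for every choice $F_m\in\mathcal F_m$. Then for each fixed $\eta>0$ there is a fixed $s$ such that every member of $\mathcal F_m$ is at distance less than $\eta$ from $K_s$ on $S$.*

*Proof.* Otherwise, for each $s$, the set $A_s$ of those $m$ for which the conclusion fails belongs to $\omega$. For $m\in A_1$, let $s(m)$ be the largest $s\le m$ with $m\in A_s$. Choose $F_m\in\mathcal F_m$ at distance at least $\eta$ from $K_{s(m)}$. Since $s(m)\to\infty$, we get $\nu_S(F)\ge\eta$. ∎

**Lemma 3.2.** *In some frame, let $c$ be a fixed scalar function, analytic on $\Pi$, continuous on $\overline\Pi$ and vanishing at infinity. Suppose that $\nu_S(c(z_j)F)>0$ for a bounded analytic $F$. Then there is a fixed $\xi\in\mathbb R$ with $c(\xi)\ne0$ such that $S\cap\{|z_j-\xi|\le r\}$ is heavy for every fixed $r>0$.*

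*Proof.* Suppose not. Normalize so that $\|c\|_\infty\le1$ and $\|F\|_\infty\le1/4$, and fix $\eta>0$. The compact set $\{x\in\mathbb R:|c(x)|\ge\eta\}$ is covered by the interiors of fixed compact intervals $I_1,\dots,I_q$ such that the boxes $S^i=S\cap\{z_j\in I_i\}$ are light. Choose fixed continuous functions $\chi_i$, supported in $I_i$, with
$$\sum|\chi_i|\le1,\qquad \Big|c-\sum\chi_i\Big|\le\eta\quad\text{on }\mathbb R .$$

By Lemma 3.1 there is a fixed $s$ such that the whole unit ball is within $\eta$ of $K_s$ on each $S^i$. Put $b=(z_j-i)/(z_j+i)$. Having chosen $s$, use Fejér's theorem to find a fixed $N$ and fixed polynomials $\tau_i$ in $b$ with $|\tau_i-b^N\chi_i|\le\eta/(qs)$ on $\mathbb R$.

Taking a de la Vallée Poussin mean in the variable $b$, write $F=F_0+b^NF_1$. Here $F_1$ is analytic with $\|F_1\|_\infty\le1$, and $F_0$ is a polynomial in $b$ of degree less than $2N$ whose coefficients are bounded and independent of $z_j$. Thus $\nu_S(cF_0)=0$.

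Choose $g_i\in K_s$ within $\eta$ of $F_1$ on $S^i$. Then
$$b^NcF_1-\sum\tau_ig_i=b^N\Big(c-\sum\chi_i\Big)F_1+b^N\sum\chi_i(F_1-g_i)+\sum(b^N\chi_i-\tau_i)g_i .$$
Since $\|g_i\|_\infty\le2s$, the right side has norm at most $4\eta$ on $S$. Also $\sum\tau_ig_i\in K_{s'}$ for a fixed $s'$. Hence $\nu_S(cF)\le4\eta$ for every $\eta$, a contradiction. ∎

A fixed point $\xi\in\mathbb R^n$ is a *heavy point* in a given frame if all fixed cubes centered at $\xi$ are heavy.

**Lemma 3.3.**

(a) *Let $S$ be heavy, $x\in\mathbb R$, and $L>0$ fixed. Any side $S_j$ can be replaced by a compact subinterval $I$ with $L|I|\le\operatorname{dist}(I,x)$ in such a way that the box remains heavy.*

(b) *Let $\lambda>0$. If $\nu_S(e^{i\lambda z_j}F)>0$ for a bounded analytic $F$, then $S$ contains a heavy box whose $j$th side has length at most $1/\lambda$.*

(c) *A fixed compact box that contains a heavy box contains a heavy point.*

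*Proof.* We start with a general observation. Let $a_\alpha,b_\alpha,c_\alpha$, $\alpha\in\mathbb Z$, be scalar analytic functions of $z_j$ with
$$\sum|a_\alpha|^2\le C,\qquad\sum|b_\alpha|^2\le C,\qquad|c_\alpha|\le C .$$
Assume that $\sum|a_\alpha b_\alpha|$ converges locally uniformly on $\overline\Pi$ outside one point. Then
$$\nu_S\Big(\sum a_\alpha c_\alpha b_\alpha F\Big)>0\quad\Longrightarrow\quad\nu_S(c_\alpha F)>0\ \text{ for some }\alpha=\alpha(m). \tag{3.2}$$

Otherwise, for each fixed $\eta$, Lemma 3.1 gives a fixed $s$ and $g_\alpha\in K_s$ with $\|c_\alpha F-g_\alpha\|_S\le\eta$ for all $\alpha$. The sum $\sum a_\alpha g_\alpha b_\alpha$ is the product of a row, a diagonal and a column. The row and the column depend on one variable, so the sum belongs to $K_{s'}$ for a fixed $s'$. It is within $C\eta$ on $S$ of the sum in (3.2). This proves (3.2).

(a) Translate $x$ to $0$. Let $c(z)=1/(w+w^{-1})$, where $w=(-iz)^{1/6}$. Then $|\arg c|\le\pi/12$, and $|c(z)|$ is comparable to $\min(|z|^{1/6},|z|^{-1/6})$. Put $c_\alpha(z)=c(2^\alpha z)$. The function $\sigma=\sum c_\alpha^3$ is bounded, and its real part is bounded below by a positive constant.

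Apply (3.2) with $a_\alpha=c_\alpha$ and $b_\alpha=c_\alpha/\sigma$, so that $\sum a_\alpha c_\alpha b_\alpha=1$. Then apply Lemma 3.2 in the coordinate $2^\alpha z_j$. It gives a point $\xi\ne0$, and a small enough $r$ yields the required interval.

(b) Let $c(z)=(e^{iz/2}-1)/z$. The Fourier transform of $c^3$ is continuous and is nonzero exactly on $(0,3/2)$. By Poisson summation, $\sum_\alpha c(z-2\pi\alpha)^3$ is a nonzero constant multiple of $e^{iz}$. Apply (3.2) with $a_\alpha=b_\alpha=c_\alpha=c(\lambda z_j-2\pi\alpha)$. Then apply Lemma 3.2 in the coordinate $\lambda z_j-2\pi\alpha$, with $r=1/2$.

(c) On a bounded box, $z_j+i$ is tame. So Lemma 3.2 applies with $c(z)=1/(z+i)$, successively in each variable. For every fixed $r$, we obtain a fixed cube of side $2r$ whose intersection with the given heavy box is heavy. Any accumulation point of the centers as $r\to0$ is a heavy point. ∎

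For $k\ge2$, put $Q_k=P_{1k}\overline{P}_{1k}$. This polynomial belongs to $\mathcal J$, has real coefficients, and has degree at most $2D$ in each of $z_1,z_k$.

**Lemma 3.4.** *If $S_1$ and $S_k$ are compact and $\max|Q_k|\le C\min|Q_k|$ on $S_1\times S_k$, then $S$ is light.*

*Proof.* We may assume that both sides have positive length. Choose a frame in which both are $[-1,1]$, and normalize $Q_k$ to have maximum modulus one on the square. Its coefficients are then bounded. So $p=Q_k(z_1+i)^{-2D}(z_k+i)^{-2D}$ is a bounded member of $\mathcal J$, and $1/p$ is tame on $S$. Hence $\nu_S(F)\le C\nu_S(pF)=0$. ∎

## 4. The choice of a boundary point

Write locally
$$Q_k(t,z)=\ell_k(t)\prod_\psi\big(z-\psi(t)\big),$$
where $\psi$ runs over the *branches* of $Q_k$, repeated according to multiplicity. Let $Z\subset\mathbb C$ consist, for all $k$, of the zeros of $\ell_k$, the points where distinct branches meet or ramify, and the critical points of nonconstant branches. Bézout's theorem, applied to the irreducible factors of $Q_k$, shows that $Z$ has bounded cardinality.

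On a disk missing $Z$, the branches are analytic. Each of the functions $\ell_k$, $\psi'$ and $\psi-\tilde\psi$, where $\psi,\tilde\psi$ are branches of $Q_k$, is there either zero-free or identically zero.

**Lemma 4.1.** *Let $g$ be one of $\ell_k$, $\psi$, $\psi'$, $\psi-\tilde\psi$. If $g$ is analytic and zero-free for $|t-x|<R$, then*
$$|g(t)/g(x)-1|\le C|t-x|/R\qquad(|t-x|\le R/2),$$
*where $C$ depends only on $D$.*

*Proof.* Assume that $g$ is not constant. It is algebraic of bounded degree, so it takes each value at most $N=N(D)$ times. Hence $\log(g/g(x))$ vanishes at $x$ and omits at least two of the values $2\pi il$, $1\le l\le N+2$. Schottky's theorem bounds it for $|t-x|\le R/2$. Now apply the Schwarz lemma. ∎

Call a heavy point $\xi$, in some frame, *regular* if the following hold.

- Some fixed disk centered at $\xi_1$ misses $Z$. On this disk, each branch tends uniformly either to infinity or to an analytic function.
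- Call a branch $\psi$ of $Q_k$ *active* if $\lim\psi(\xi_1)=\xi_k$. The limit of every active branch has nonzero derivative at $\xi_1$.

The *order* of $\xi$ is the total number of active branches of $Q_2,\dots,Q_n$, counted with multiplicity.

**Lemma 4.2.** *There is a regular point in some frame.*

*Proof.* Start with the heavy box $\mathbb R^n$. Apply Lemma 3.3(a) to its first side, once for the real part of each point of $Z\cup\{0\}$. Choose the frame so that the resulting side is $S_1=[-1,1]$. Then the disk $|t|<2L$ misses $Z$. If $L$ is large enough, Lemma 4.1 gives
$$|g(t)-g(0)|\le\tfrac14|g(0)|\qquad(|t|\le20) \tag{4.1}$$
for $g=\ell_k,\ \psi',\ \psi-\tilde\psi$.

For each $k\ge2$, apply Lemma 3.3(a) again to obtain a compact side $S_k$ with
$$|S_k|\le\delta_\psi:=\operatorname{dist}(S_k,\psi(0))$$
for every branch $\psi$ of $Q_k$.

Suppose that $\delta_\psi\ge4|\psi'(0)|$ for all these branches. By (4.1), $\delta_\psi/2\le|z-\psi(t)|\le3\delta_\psi$ on $S_1\times S_k$. Then the box is light by Lemma 3.4, which is false. So some branch $\psi_k$ has $\delta_{\psi_k}<4|\psi_k'(0)|$.

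Choose the frame in $z_k$ so that $|\psi_k'(0)|=1$ and the point of $S_k$ nearest to $\psi_k(0)$ is $0$. Then $|\psi_k(0)|\le4$ and $S_k\subset[-4,4]$. By (4.1), $\psi_k$ converges on $|t|<20$ to a nonconstant function $\varphi_k$. By Rouché's theorem, the range of $\varphi_k$ contains $[-4,4]$.

Lemma 3.3(c) now gives a heavy point $\xi\in[-1,1]\times[-4,4]^{n-1}$. Let $\psi$ be any branch of $Q_k$. By (4.1), $\psi-\psi_k$ tends to infinity, to zero, or to a zero-free function.

If $\psi$ is active, its limit cannot be the constant $\xi_k$. Indeed, $\xi_k-\varphi_k$ has a zero but does not vanish identically. So the limit is nonconstant, and by (4.1) its derivative has no zeros. ∎

**Choose a regular point of least order, among all frames, and translate it to the origin.**

By Lemma 4.1, the active branches of $Q_k$ have a common limit. Since $Q_k$ is real, they are permuted by $\psi\mapsto\psi^*$, where $\psi^*(t)=\overline{\psi(\bar t)}$. Their arithmetic mean $\Psi_k$ is therefore real on the real axis. After multiplying $z_k$ by a fixed positive number, we have $\lim\Psi_k'(0)=\sigma_k\in\{1,-1\}$. These remarks concern those $k$ that have active branches, and we shall see shortly that all do.

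Magnify all the variables by the same large fixed factor. By Lemma 4.1, we may then assume that $|t|\le4$ misses $Z$ and that the following hold on this disk:

- $|\Psi_k'(t)-\sigma_k|\le1/2$, and $\lim\Psi_k(0)=0$;
- $|\psi(t)|\ge2$ for every inactive branch;
- $|g(t)-g(0)|\le|g(0)|/2$ when $g$ is $\ell_k$, an inactive branch, or a difference of branches of $Q_k$.

The cube $U=[-1,1]^n$ is heavy. Put
$$\rho_k=\prod_{\psi\text{ active}}\big(z_k-\psi(z_1)\big),\qquad q_k=\frac{\ell_k(z_1)}{\ell_k(0)}\prod_{\psi\text{ inactive}}\frac{z_k-\psi(z_1)}{\psi(0)},\qquad p_k=q_k\rho_k .$$
The function $q_k$ is a polynomial in $z_k$ whose coefficients are bounded and analytic for $|z_1|<4$. Its modulus is bounded below on $U$. The polynomial $p_k$ is a constant multiple of $Q_k$. It is bounded on $U$, so its coefficients are bounded.

By Lemma 3.4, the number $d_k$ of active branches of $Q_k$ is positive. Define
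$$\varepsilon=\max_k\ \max\big\{|\psi(0)-\tilde\psi(0)|:\ \psi,\tilde\psi\text{ active branches of }Q_k\big\}.$$
Then $\lim\varepsilon=0$. Also $\varepsilon>0$: a branch with $\psi=\psi^*$ would be common to $P_{1k}$ and $\overline{P}_{1k}$, contrary to genericity. Every active branch of $Q_k$ satisfies
$$|\psi(t)-\Psi_k(t)|\le2\varepsilon\qquad(|t|\le4). \tag{4.2}$$

At the scale $\varepsilon$, the active branches begin to separate. By the minimality of the order, no heavy box can be that small.

**Lemma 4.3.** *For every fixed $\delta>0$, every $j$ and every bounded analytic $F$, we have $\nu_U(e^{i\delta z_j/\varepsilon}F)=0$.*

*Proof.* Otherwise Lemma 3.3(b) gives a heavy box $S\subset U$ with $|S_j|=O(\varepsilon)$.

We first arrange that $|S_1|=O(\varepsilon)$. If $j\ge2$, choose $x\in[-4,4]$ with $\Psi_j(x)\in S_j$. By Lemma 3.3(a) we may assume that $|S_1|\le d:=\operatorname{dist}(S_1,x)$. If $d/\varepsilon\to\infty$, then (4.2) shows that every factor of $\rho_j$ has modulus comparable to $d$ on $S$. This contradicts Lemma 3.4. Hence $d=O(\varepsilon)$.

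Now take $x\in S_1$. For each $k\ge2$, use Lemma 3.3(a) to get $|S_k|\le\operatorname{dist}(S_k,\Psi_k(x))$. The same argument shows that this distance is $O(\varepsilon)$.

So $S$ is bounded in the frame
$$z_1=x+\varepsilon t,\qquad z_k=\Psi_k(x)+\varepsilon\zeta_k ,$$
and by Lemma 3.3(c) there is a heavy point $\xi'$ in this frame. In the new coordinates, the set $Z$ and the formerly inactive branches tend to infinity. By (4.2) and Cauchy's estimates, a formerly active branch $\psi$ of $Q_k$ tends to the affine function
$$\beta_\psi+t\lim\Psi_k'(x),\qquad \beta_\psi=\lim\frac{\psi(x)-\Psi_k(x)}{\varepsilon}.$$
The slope is nonzero, so $\xi'$ is regular.

For a pair of branches attaining the maximum in the definition of $\varepsilon$, we have $|\beta_\psi-\beta_{\tilde\psi}|\ge1/2$. At most one of them is active at $\xi'$. Thus $\xi'$ has smaller order, a contradiction. ∎

## 5. Proof of Theorem 1.6

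We shall show that $U$ is light. Our constructions are local in $z_1$, and the next lemma converts them into global ones. Let $\Delta=\{t\in\Pi:|t|<3\}$.

**Lemma 5.1.**

(a) *Consider a product of a fixed number of bounded analytic operator-valued functions on $\Delta\times\Pi^{n-1}$, each depending only on $z_1$ and at most one other variable. If the product is scalar or matrix-valued, then it is tame on $U$.*

(b) *Let $G=\sum_k\rho_kr_k$, where the $r_k$ are analytic on $\Delta\times\Pi^{n-1}$. Suppose that for some fixed $M$,*
$$\|G(z)\|\le C(1+|z|)^M,\qquad\|r_k(z)\|\le C(1+|z|)^M(\operatorname{Im}z_1)^{-M}. \tag{5.1}$$
*Then $\nu_U(G)=0$.*

*Proof.* Take a fixed smooth function $\chi_0$, supported in $[-2,2]$ and equal to $1$ on $[-3/2,3/2]$. Put
$$\chi(x+iy)=\chi_0(y)\sum_{l=0}^M\chi_0^{(l)}(x)\frac{(iy)^l}{l!},$$
so that $|\bar\partial\chi|\le C|y|^M$. For $g$ analytic on $\Delta$ with $\|g(t)\|\le C(\operatorname{Im}t)^{-M}$, define
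$$\mathcal Tg(t)=\chi(t)g(t)+\frac1\pi\int_\Delta\frac{g(w)\,\bar\partial\chi(w)}{w-t}\,dA(w).$$
This function is analytic on $\Pi$. The integral term is bounded on $\mathbb C$ and analytic for $|t|<3/2$. We apply $\mathcal T$ in the variable $z_1$.

Expand the integral term in its Taylor series. For $|z_1|\le5/4$, the difference $g-\mathcal Tg$ is then approximated, to any fixed accuracy, by a polynomial in $z_1$ of fixed degree. Its coefficients are bounded analytic functions of the other variables on which $g$ depends. For matrix-valued $g$ this gives
$$\nu_U(g-\mathcal Tg)=0. \tag{5.2}$$

(a) If a factor $g$ is bounded, then so is $\mathcal Tg$. In the Taylor polynomial, replace $z_1$ by $z_1/(1-i\eta z_1)$ with $\eta$ small and fixed. This approximates $g$, for $|z_1|\le5/4$, by bounded analytic functions of two variables on $\Pi^n$. By Andô's theorem, the product of such approximants has bounded Agler norm.

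(b) Put $q=\prod_{k\ge2}q_k(z_k+i)^{-M'}$, with $M'$ large and fixed. Then $qG$ is bounded, and $qG=\sum p_k\tilde r_k$ with
$$(1+|z|)^{2D}\|\tilde r_k(z)\|\le C(\operatorname{Im}z_1)^{-M}.$$
We have $\sum p_k\mathcal T\tilde r_k=\mathcal T(qG)+E$, where
$$E=\sum_k\frac1\pi\int_\Delta\frac{p_k(z_1,z_k)-p_k(w,z_k)}{w-z_1}\,\tilde r_k(w,z_2,\dots,z_n)\,\bar\partial\chi(w)\,dA(w).$$
This is a polynomial in $z_1$ of degree less than $2D$ with bounded analytic coefficients. Hence $\nu_U(E)=0$.

The function $(z_1+i)^{-2D}(\mathcal T(qG)+E)$ is a bounded member of $\mathcal J$. Therefore $\nu_U(\mathcal T(qG))=0$, and (5.2) gives $\nu_U(qG)=0$. Finally, $1/q$ is tame on $U$. ∎

Let $F$ be analytic on $\Pi^n$ with $\|F\|_\infty\le1$. We must prove that $\nu_U(F)=0$. Put
$$u_k=z_k-\Psi_k(z_1).$$

### 5.1. The case where some $\sigma_k=-1$

In this case $\operatorname{Im}\Psi_k(z_1)\le-\frac12\operatorname{Im}z_1$ on $\Delta$, so $\operatorname{Im}u_k\ge\frac12\operatorname{Im}z_1$. Fix $\delta\in(0,1)$, and put
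$$\lambda=\delta/\varepsilon,\qquad\Theta=\rho_k\Big(\frac{1-e^{i\lambda u_k}}{u_k}\Big)^{d_k}.$$
We have $|1-e^{i\lambda u_k}|\le\min(2,\lambda|u_k|)$. Together with (4.2), this gives
$$\Theta=(1-e^{i\lambda u_k})^{d_k}+O(\delta)=1+e^{i\lambda z_k}g+O(\delta),$$
where $g$ is a bounded analytic function of $(z_1,z_k)\in\Delta\times\Pi$.

By Lemma 5.1(b), $\nu_U(\Theta F)=0$. By Lemmas 5.1(a) and 4.3, $\nu_U(ge^{i\lambda z_k}F)=0$. So $\nu_U(F)\le C\delta$, with $C$ independent of $\delta$. Hence $\nu_U(F)=0$.

### 5.2. The case where all $\sigma_k=1$

*Step 1: a shift.* Convolution in $z_j$ with a de la Vallée Poussin kernel gives $F=F_0+e^{i\lambda z_j}F_1$. Here $\|F_0\|_\infty\le3$, $\|F_1\|_\infty\le4$, and $F_0$ has spectrum in $[0,2\lambda]$ as a function of $z_j$. By Bernstein's inequality, $\|\partial_jF_0\|_\infty\le6\lambda$.

Take $\lambda=\delta/\varepsilon$. By Lemma 4.3, replacing $z_j$ with $z_j+7i\varepsilon$ changes $F$ by at most $42\delta$ in the seminorm $\nu_U$. Since $\delta$ is arbitrary, the change has seminorm zero. We do this for each $j$. We may therefore assume that $F$ is analytic and bounded by one on the set where $\operatorname{Im}z_j>-7\varepsilon$ for all $j$.

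*Step 2: interpolation on the active branches.* Let
$$\Delta'=\{t:|t|<4,\ \operatorname{Im}t>-\varepsilon\},\qquad y(t)=\operatorname{Im}t+\varepsilon,\qquad R=\tfrac12y(t)+4\varepsilon .$$
For $t\in\Delta'$ we have $\operatorname{Im}\Psi_k(t)\ge y(t)/2-2\varepsilon$. So the disk $|z-\Psi_k(t)|\le R$ lies in $\{\operatorname{Im}z>-7\varepsilon\}$. By (4.2), the zeros of $\rho_k(t,\cdot)$ lie in the concentric disk of radius $R/2$.

Let $g$ be analytic and bounded by one for $\operatorname{Im}z>-7\varepsilon$. Its Hermite interpolation polynomial at these zeros is
$$\frac1{2\pi i}\int_{|\zeta-\Psi_k(t)|=R}g(\zeta)\,\frac{\rho_k(t,\zeta)-\rho_k(t,z_k)}{\rho_k(t,\zeta)(\zeta-z_k)}\,d\zeta=\sum_{l<d_k}g_lu_k^l,\qquad\|g_l\|\le CR^{-l}.$$
The remainder is $\rho_kr$ with $\|r\|\le CR^{-d_k}$. This bound is immediate for $|u_k|\ge R$, and follows from the maximum principle for $|u_k|<R$. The coefficients and the remainder depend analytically on $t$ and on any analytic parameters.

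Apply this to $F$ successively in $z_2,\dots,z_n$. We get
$$F=\sum_\gamma c_\gamma(z_1)u^\gamma+\sum_k\rho_kr_k,\qquad\|c_\gamma(t)\|\le Cy(t)^{-|\gamma|}\quad(t\in\Delta'). \tag{5.3}$$
Here $\gamma=(\gamma_2,\dots,\gamma_n)$ with $0\le\gamma_k<d_k$, and the $r_k$ satisfy (5.1).

The function $c_0$ is bounded, hence tame. The terms with $\gamma\ne0$ need not be bounded. We shall replace each of them by a tame function that agrees with it modulo the $\rho_k$.

*Step 3: a reproducing formula.* Write $w\in\Delta'$ as $w=x+i(y-\varepsilon)$, so that $y=y(w)$. Put
$$w_1^*=x-i(y+\varepsilon),\qquad w_k^*=\Psi_k(x)-i(y+\varepsilon)\quad(k\ge2),$$
$$h_j=\frac y{z_j-w_j^*},\qquad d\mu=\frac{dx\,dy}{y^2}\ \text{ on }\Delta'.$$
For $z\in\Delta\times\Pi^{n-1}$ we have
$$|h_j|\le1,\qquad|h_1|\le\frac y{\operatorname{Im}z_1},\qquad\int|h_1|^2\,dx\le\pi y. \tag{5.4}$$

Let $\theta$ be a fixed smooth function with compact support in $|w|<4$ and equal to $1$ for $|w|\le7/2$. Let $N$ be a large fixed integer. Since $w_1^*=\bar w-2i\varepsilon$, we have
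$$\frac{\partial}{\partial\bar w}\,\frac{w-w_1^*}{z_1-w_1^*}=\frac{w-z_1}{(z_1-w_1^*)^2}.$$
Apply the Cauchy–Pompeiu formula to
$$w\mapsto\theta(w)c_\gamma(w)\Big(\frac{w-w_1^*}{z_1-w_1^*}\Big)^N,$$
which vanishes on $\partial\Delta'$. For $z_1\in\Delta$ this gives
$$c_\gamma(z_1)=\tilde c_\gamma(z_1)+\kappa_N\int\theta(w)c_\gamma(w)h_1^{N+1}\,d\mu(w), \tag{5.5}$$
where $\kappa_N$ is a numerical constant. The term $\tilde c_\gamma$ comes from $\bar\partial\theta$. It is analytic on $\Delta$, and it is bounded by (5.3) once $N>|\gamma|$.

*Step 4: cutting off away from the curve.* Define
$$H_k=\Big(1-\frac{\rho_k(z_1,z_k)}{(z_k-w_k^*)^{d_k}}\Big)^{d_k+1}.$$
Then $1-H_k$ is divisible by $\rho_k$.

By (4.2), both $|\Psi_k(z_1)-w_k^*|$ and $|\psi(z_1)-w_k^*|$, for active $\psi$, are at most $C|z_1-w_1^*|$. So the fraction in $H_k$ is a product of $d_k$ factors of the form $1+O(|h_k/h_1|)$. Put $v_k=|u_k|/y$. We obtain
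$$|H_k|\le C|h_k|^{d_k+1}|h_1|^{-d_k(d_k+1)},\qquad\Big|\frac{1-H_k}{\rho_k}\Big|\le Cy^{-d_k}|h_1|^{-d_k^2},\qquad v_k\le\frac C{|h_1h_k|}. \tag{5.6}$$

Fix $\gamma\ne0$, and let $\Sigma=\{k:\gamma_k>0\}$. Define
$$G_\gamma=\tilde c_\gamma u^\gamma+\kappa_N\int\theta c_\gamma(w)\,h_1^{N+1}u^\gamma\prod_{k\in\Sigma}H_k\,d\mu .$$
We claim that $G_\gamma$ is tame. Put $B=(2D+2)^2$, and for $k\in\Sigma$ let
$$A_k=(u_k/y)^{\gamma_k}H_kh_1^B .$$
This depends only on $w$, $z_1$ and $z_k$. Since $1\le\gamma_k<d_k\le2D$, (5.6) gives
$$|A_k|\le Cv_k|h_1h_k|^2|h_1|^2\le C\min(v_k,v_k^{-1})\,|h_1|^2 .$$
So $A_k$ is bounded, and by (5.4),
$$\int|A_k|\,d\mu\le C\int_0^\infty\min\Big(\frac{|u_k|}y,\frac y{|u_k|}\Big)\frac{dy}y\le C. \tag{5.7}$$

The integral in $G_\gamma$ equals
$$\int a\prod_{k\in\Sigma}A_k\,d\mu,\qquad a=\theta\,y^{|\gamma|}c_\gamma(w)\,h_1^{N+1-B|\Sigma|}.$$
For $N\ge nB$, the function $a$ is bounded by (5.3). It depends only on $w$ and $z_1$. There are two cases.

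- If $\Sigma=\{k\}$, the integral is a bounded analytic function of $(z_1,z_k)$, by (5.7).
- If $\Sigma$ contains distinct $k$ and $l$, then $A_k$ and $A_l$ are bounded analytic functions with values in $L^2(\mu)$. Regard one as a row and the other as a column. Regard $a$ and the remaining factors as multiplication operators on vector-valued $L^2(\mu)$. The integral is the product of these operator-valued functions.

In both cases the integral is bounded, and it is tame by Lemma 5.1(a). The term $\tilde c_\gamma u^\gamma$ is also tame, since $u^\gamma$ is bounded and equicontinuous on $U$. This proves the claim.

*Step 5: conclusion.* By (5.5),
$$c_\gamma u^\gamma-G_\gamma=\kappa_N\int\theta c_\gamma(w)\,h_1^{N+1}u^\gamma\Big(1-\prod_{k\in\Sigma}H_k\Big)\,d\mu .$$
Write $1-\prod_kH_k=\sum_k(1-H_k)\prod_{l<k}H_l$, with all indices in $\Sigma$. The right side then takes the form $\sum\rho_kr_{\gamma,k}$. By (5.3) and (5.6),
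$$\|r_{\gamma,k}\|\le C(1+|z|)^{B'}\int y^{-B'}|h_1|^{N+1-B'}\,d\mu ,$$
where $B'$ depends only on $n$ and $D$.

Take $N\ge2B'+1$. By (5.4), $|h_1|^{N+1-B'}\le(y/\operatorname{Im}z_1)^{B'+2}$. So the integrals converge, and the $r_{\gamma,k}$ are analytic and satisfy (5.1).

Together with (5.3), this shows that Lemma 5.1(b) applies to
$$G=F-c_0-\sum_{\gamma\ne0}G_\gamma .$$
Since $c_0$ and the $G_\gamma$ are tame, $\nu_U(F)=0$.

In both cases $U$ is light, whereas it was chosen heavy. This contradiction proves Theorem 1.6. ∎

## 6. Proof of Theorem 1.3

We first construct matrices supported on a double plane, and then deform them onto $W$.

**Lemma 6.1.** *For each integer $K\ge1$ there are commuting contractions $S_1$, $S_2=S_1+N$ and $S_3$ on a finite-dimensional space $H\oplus H'$, and a polynomial $f$, with the following properties. The operators $S_1$ and $S_3$ are block diagonal, $N$ maps $H$ into $H'$ and vanishes on $H'$, and*
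$$\sup_{\mathbb D^3}|f|\le8,\qquad\|f(S)\|\ge\sqrt K/18 .$$

*Proof.* For $1\le k\le K$, put $j_k=2^k-1$ and $l_k=3^{K-k}$. For $0\le l\le l_1$, put $\kappa(l)=\max\{k:l_k\ge l\}$. The intervals $[l_k/2,l_k]$ are disjoint, and $\kappa=k$ on the $k$th of them.

Let $H=\mathbb C[z,\zeta]/(z^{j_K+1},\zeta^{l_1+1})$. For $p=\sum p_{jl}z^j\zeta^l$, put
$$\|p\|^2=\sum w(j,l)|p_{jl}|^2,\qquad w(j,l)=\frac1K\sum_{i=j}^{j_K}\frac1{i+1}+\max\big(0,\,1-j2^{-\kappa(l)}\big).$$
The weight is nonincreasing in both indices. Hence multiplication by $z$ and by $\zeta$ are commuting contractions $A$ and $B$. Also $\|1\|^2\le3$, and
$$d(p)^2:=\|p\|^2-\|Ap\|^2=\sum_{j,l}\Big(\frac1{K(j+1)}+2^{-\kappa(l)}\mathbf 1_{j<2^{\kappa(l)}}\Big)|p_{jl}|^2. \tag{6.1}$$

Define a linear functional on $H$ by
$$L(g)=\frac1{3\sqrt K}\sum_{k=1}^K2^{-k}g_{j_kl_k}.$$
We claim that
$$|L(pq)|\le d(p)\,d(q). \tag{6.2}$$

The sum defining $3\sqrt K\,L(pq)$ consists of the terms $2^{-k}p_{jl}q_{il'}$ with $j+i=j_k$ and $l+l'=l_k$. By the Cauchy–Schwarz inequality, the moduli of the terms with $l\ge l_k/2$ add up to at most
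$$\Big(\sum_k\sum_{\substack{j\le j_k\\ l_k/2\le l\le l_k}}2^{-k}|p_{jl}|^2\Big)^{1/2}\Big(\sum_{i,l'}\ \sum_{k:\,2^k\ge i+1}2^{-k}|q_{il'}|^2\Big)^{1/2}\le d(p)\cdot\sqrt{2K}\,d(q).$$
Here the second summand in (6.1) was used for $p$, and the first for $q$. The terms with $l'\ge l_k/2$ are estimated symmetrically. Since $2\sqrt2<3$, (6.2) follows.

Let $H'$ be the dual space of $H$, and let $A',B'$ be the transposes of $A,B$. Put
$$S_1=A\oplus A',\qquad S_3=B\oplus B',\qquad N(p,\phi)=\big(0,L(p\,\cdot)\big).$$
These operators commute, and $N^2=0$.

The value of the functional $(\phi',q)\in H'\oplus H$ on $(S_1+N)(p,\phi)$ is $\phi'(Ap)+L(pq)+\phi(Aq)$. By (6.2), its modulus is at most
$$\big(\|Ap\|^2+d(p)^2+\|\phi\|^2\big)^{1/2}\big(\|\phi'\|^2+d(q)^2+\|Aq\|^2\big)^{1/2}=\|(p,\phi)\|\,\|(\phi',q)\|.$$
Thus $S_2=S_1+N$ is a contraction.

Finally, put $n_k=2^{k-1}$ and
$$f(z)=\sum_{k=1}^K\frac{z_1(z_2^{n_k}-z_1^{n_k})^2}{n_k(z_2-z_1)}\,z_3^{l_k}.$$
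With $\delta=|z_1-z_2|$, the $k$th term has modulus at most $\min(n_k\delta,\,4/(n_k\delta))$ on $\mathbb D^3$. Summing two geometric series gives $|f|\le8$.

We have $f(z,z,\zeta)=0$ and
$$g(z,\zeta):=\partial_2f(z,z,\zeta)=\sum_k2^{k-1}z^{j_k}\zeta^{l_k}.$$
Hence $f(S)=Ng(S_1,S_3)$. Apply this operator to $(1,0)$, and evaluate the second component at $1\in H$. The result is $L(g)=\sqrt K/6$. Since $\|1\|^2\le3$, we get $\|f(S)\|\ge\sqrt K/18$. ∎

*Proof of Theorem 1.3.* Take $S$ and $f$ from Lemma 6.1, and choose $r<1$ with $\|f(rS)\|>\sqrt K/19$. For $0<a<1$, put $\theta_a(z)=(z+a)/(1+az)$. Let $E=I\oplus(-I)$, and define
$$T_1=rS_1,\qquad T_3=\theta_a(rS_3),\qquad R=(I-T_3)^{1/2},\qquad T_2=T_1+rN+ER .$$
The square root is given by the analytic functional calculus, with the principal branch.

The operator $R$ is a function of $S_3$. The operator $E$ commutes with $S_1$ and $S_3$, and anticommutes with $N$. So the $T_j$ commute, and
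$$(T_2-T_1)^2=(rN+ER)^2=R^2=I-T_3 .$$

As $a\to1$, we have $R\to0$ and $T_2\to rS_2$. Hence all three $T_j$ are strict contractions for $a$ near $1$. The function $f_a(z)=f(z_1,z_2,\theta_a^{-1}(z_3))$ is analytic near $\overline{\mathbb D}^3$ and bounded by $8$ on $\mathbb D^3$. For $a$ near $1$,
$$\|f_a(T)\|=\|f(rS_1,T_2,rS_3)\|>\sqrt K/19 .$$
A Taylor polynomial of $f_a$ gives the first assertion, since $K$ is arbitrary.

Suppose that every function in the tridisk algebra agreed on $W\cap\mathbb D^3$ with a member of $\mathcal{SA}(\mathbb D^3)$. By the closed graph theorem, there would be a constant $C$, independent of $K$ and $a$, and functions $F$ with $F=f_a$ on $W\cap\mathbb D^3$ and $\|F\|_{\mathcal{SA}}\le C$. The polynomial $z_3-1+(z_1-z_2)^2$ has no critical points, so it divides $F-f_a$. Therefore $F(T)=f_a(T)$ and $C>\sqrt K/19$, which is impossible for large $K$. ∎

**Remark 6.2.** In Lemma 6.1 we have $S_1^{2^K}=S_2^{2^K+1}=0$. So every pair of the $S_j$ satisfies a relation of degree at most $2^K+1$. It follows that the best constant in Theorem 1.2 satisfies $C(3,D)\ge c\sqrt{\log D}$ for an absolute constant $c>0$.
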